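# The sound speed integrated over the logarithm of the scale factor as a sharp criterion for unified dark matter and dark energy

Claude

*Autonomous unpublished manuscript*

**Abstract**

Many $k$-essence lagrangians have a homogeneous solution whose late energy density is $\rho\simeq\Lambda+Ma^{-3}$. We determine when this splitting into dark energy and dark matter survives a change of initial data. The lagrangian $P(\phi,X)$ may depend explicitly on $\phi$, subject to a regularity condition, and the full Einstein equations are used with no symmetry. The splitting is stable if and only if $S=\int c_s^2\,dq$ converges, where $q=\ln a$. If $S$ converges, all nearby solutions exist for all future time, $(\rho-\Lambda)a^3$ has a positive limit at each point, and the equation of state and deceleration parameters tend to $-1$. If $S$ diverges, there are arbitrarily close open sets of data for which $\rho-\Lambda$ behaves like $S^2a^{-3}$. Known models fall on both sides. We also give a stable model of the form $-V(\phi)F(X)$ with exactly $\Lambda$CDM expansion and arbitrarily small sound speed at all times.

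Keywords: $k$-essence, dark matter, dark energy, nonlinear stability

PACS No: 98.80.-k, 04.20.Ex

## 1. Introduction

Dark energy and dark matter together supply about 95 percent of the present energy density. The first stays nearly constant as the scale factor $a$ grows, while the second falls as $a^{-3}$. Scherrer [1] showed that one field with a purely kinetic lagrangian $F(X)$ can play both roles, owing to the scaling relation $XF_X^2\propto a^{-6}$ (see also [2]). Gangopadhyay and Mukherjee [3] included a potential, kept the scaling relation as an approximation, and used $q=\ln a$ as a coordinate. They obtained a homogeneous solution on which, at late times,

$$\rho\simeq\Lambda+Ma^{-3},\qquad w\to-1,\qquad Q\to-1,\qquad c_s^2\ll1 . \tag{1}$$

Here $w=p/\rho$, $Q$ is the deceleration parameter and $c_s$ is the sound speed. Bertacca and collaborators [4,5] constructed $\phi$-dependent lagrangians having one trajectory that is exactly $\Lambda$CDM.

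A single trajectory does not show that a theory predicts (1). Among homogeneous solutions, Rendall [6] proved late acceleration and isotropisation for classes of $k$-essence. Gorini et al. [7] studied, to first order, canonical and tachyon fields imitating $\Lambda$ plus a fluid. In their canonical model dust is the borderline between stability and instability.

Without symmetry, nonlinear stability is known for canonical fields [8], and for barotropic fluids with $\Lambda>0$: linear equations of state [9], dust [10], Chaplygin gases [11], and a class containing polytropes of index in $(1,3)$ [12]. Polytropes of index above 3 with $\Lambda=0$ were treated recently in [13]. A non-canonical field with a potential is in general not barotropic, so these theorems do not apply to it.

This paper gives a necessary and sufficient condition for the splitting in (1) to be stable, for general $P(\phi,X)$ and without symmetry. The condition is that $S=\int c_s^2\,dq$ stay bounded along the reference solution. When it does, the splitting, the limits of $w$ and $Q$, and the scaling relation hold asymptotically at every point of every nearby solution. When it does not, the comoving mass of dark matter grows like $S^2$ on open sets of nearby data, however small $c_s$ is. Sections 2 to 4 lead to a global existence theorem, Sections 5 and 6 prove the two halves of the criterion, and Section 7 applies it.

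## 2. The lagrangian and the background solution

We set $8\pi G=1$ and use the signature $(-+++)$. The only source of gravity is a field with smooth lagrangian $P(\phi,X)$, where $X=-\nabla_\mu\phi\nabla^\mu\phi>0$. Put $v=\sqrt X$. The stress tensor is that of a perfect fluid moving normally to the level sets of $\phi$, with

$$n=\frac{\partial P}{\partial v},\qquad \rho=nv-P,\qquad p=P,\qquad c_s^2=\Big(\frac{\partial p}{\partial\rho}\Big)_\phi=\Big(\frac{\partial\ln v}{\partial\ln n}\Big)_\phi . \tag{2}$$

We work in an open domain where $n>0$ and $0<c_s^2\le1$. At fixed $\phi$ we have $d\rho=v\,dn$.

A *background* is an expanding flat Robertson–Walker solution defined for all proper times $t\ge0$. Its quantities carry bars, and $\bar a(0)=1$. Since $\bar\phi$ is strictly monotonic, we can redefine the field so that $\bar\phi=t$. Then $\bar v=1$ and $\bar n=\bar\rho+\bar p$. For any state of the field define

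$$y=\frac{n}{\bar n(\phi)},\qquad z=\frac{\rho-\bar\rho(\phi)}{\bar n(\phi)} . \tag{3}$$

The redefinition does not change $\rho$, $p$, $c_s$ or $y$. Let $c(t,y)$ be the sound speed at $\phi=t$, and let $\bar c(t)=c(t,1)$.

We call the background *regular* if the following hold.

- **(R1)** $\bar\rho\to\Lambda>0$, and $d\ln(\bar\rho+\bar p)/dt$ is bounded.
- **(R2)** For some $\delta_0\in(0,1)$ the states with $t\ge0$ and $|y-1|\le\delta_0$ lie in the domain. On them, each derivative $\partial_t^j\partial_y^l\ln c$ with $j\le1$ and $j+l\ge1$ is bounded.

Condition (R2) limits how abruptly the sound speed changes. It allows $c\to0$. We call the background *unifying* if

$$(\bar\rho-\Lambda)\bar a^3\to\bar M\in(0,\infty),\qquad(\bar p+\Lambda)\bar a^3\to0 . \tag{4}$$

We also write

$$m(t)=\bar n\bar a^3,\qquad S(t)=\int_0^t\bar c^{\,2}\bar H\,dt'=\int\bar c^{\,2}\,d\bar q . \tag{5}$$

From now on the background is regular. Constants, including those in $O(\cdot)$, are independent of time and of the perturbation. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

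Since $\dot{\bar\rho}=-3\bar H\bar n<0$, we have $H_\Lambda\le\bar H\le\bar H(0)$, where $H_\Lambda=\sqrt{\Lambda/3}$. Integrating the same equation over $[t,t+1]$ and using (R1) gives $\bar n\le C(\bar\rho-\Lambda)$. Hence $\bar n$ and $\dot{\bar H}=-\bar n/2$ are bounded and tend to zero. Also $\dot m/m$ is bounded.

Consider a smooth function of $t$ and of further variables ranging over a fixed ball about the origin. Call it *tame* if it and each of its derivatives in those variables are bounded uniformly in $t$. By (2),

$$\ln v=\int_1^y c^2\,\frac{dy'}{y'},\qquad z=\int_1^y v\,dy' .$$

So for $|z|\le\delta_1$, with $\delta_1$ independent of $t$, we may regard $y$, $c$ and $N=1/v$ as functions of $(t,z)$. By (R2), the functions $y^{\pm1}$, $N^{\pm1}$ and $c$ are tame. So are the first $t$ and $z$ derivatives of $\ln y$, $\ln N$ and $\ln c$. Moreover

$$\partial_zy=N,\qquad\partial_z\ln N=-c^2N/y,\qquad c^2=\bar c^{\,2}(1+O(z)). \tag{6}$$

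Put $W=1+z-y$. Integrating from $z=0$ gives

$$N-1=-\bar c^{\,2}z\,(1+O(z)),\qquad W=\tfrac12\bar c^{\,2}z^2(1+O(z)),\qquad p-\bar p=O(\bar n\bar c^{\,2}|z|). \tag{7}$$

## 3. The evolution equations

We now drop all symmetry. Space is a torus $\mathbb T^3$ of any fixed size. Take $t=\phi$ as time and carry the spatial coordinates along the flow, so that

$$ds^2=-N^2dt^2+h_{\alpha\beta}\,dx^\alpha dx^\beta .$$

The lapse is the function $N(t,z)=1/v$ above. The local scale factor is $a=(\det h)^{1/6}$.

Let $K=\partial_th/2N$ and $\theta={\rm tr}\,K$. Let $D$, $R_{ij}$ and $R$ be the connection, Ricci tensor and scalar curvature of $h$. Latin indices refer to an $h$-orthonormal frame $e_i=e_i^\alpha\partial_\alpha$ transported by

$$\partial_te_i=-NK_{ij}e_j . \tag{8}$$

In this frame the Einstein equations and energy conservation read

$$R+\theta^2-|K|^2=2\rho,\qquad D_iK_{ij}=e_j\theta, \tag{9}$$

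$$\partial_tK_{ij}=-N(R_{ij}+\theta K_{ij})+D_iD_jN+\tfrac12N(\rho-p)\delta_{ij}, \tag{10}$$

$$\partial_t\rho=-\theta n . \tag{11}$$

Put $k_{ij}=K_{ij}-\bar H\delta_{ij}$, with trace $\kappa$ and trace-free part $\sigma$. Subtracting the background from (11) gives the exact equation

$$\partial_t\xi=m\,(3\bar HW-\kappa y),\qquad\xi:=\bar a^3(\rho-\bar\rho)=mz . \tag{12}$$

Equivalently, $\partial_tz=Z-\kappa y$, where $Z(t,z)=3\bar HW-(\dot m/m)z$ is tame.

We need a form of these equations that remains regular as $c\to0$. Define $\Gamma$, $b$ and $f$ by

$$\gamma_{ijl}=h(D_{e_i}e_j,e_l)=\epsilon_{jlr}\Gamma_{ir},\qquad b_i=-\mu\,e_iz,\qquad f_i^\alpha=e_i^\alpha-\bar a^{-1}\delta_i^\alpha, \tag{13}$$

where $\mu=cN/y$. By (6), $e_iN=Ncb_i$. Collect the unknowns as $Y=(k,\Gamma,b)$ and $U=(Y,z,f)$, treating $k$ and $\Gamma$ as arrays of nine components. Write $({\rm curl}\,k)_{ij}=\epsilon_{ilr}e_lk_{rj}$, and let $\doteq$ denote equality up to a tame function of $(t,U)$. The curl structure below is that of the tetrad systems of [14]. Treating the acceleration as an unknown follows [15].

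*Equation for $k$.* The curvature components of $h$ are $e_i\gamma_{jlr}-e_j\gamma_{ilr}$ plus terms quadratic in $\gamma$. Taking the double dual gives

$$R_{ij}-\tfrac12R\delta_{ij}=({\rm curl}\,\Gamma)_{ij}+\text{terms quadratic in }\Gamma .$$

The first constraint in (9) expresses $R$ as a tame function. Furthermore

$$D_iD_jN=Nc\,e_ib_j-y\,[\partial_z\ln(Nc)]\,b_ib_j-Nc\,\gamma_{ijl}b_l . \tag{14}$$

Thus (10) becomes

$$\partial_tk_{ij}\doteq-N({\rm curl}\,\Gamma)_{ij}+Nc\,e_ib_j . \tag{15}$$

*Equation for $\Gamma$.* The variation formula for the Levi-Civita connection, together with (8), gives

$$\partial_t\gamma_{ijl}=D_j(NK)_{il}-D_l(NK)_{ij}-NK_{ir}\gamma_{rjl}.$$

Hence $\partial_t\Gamma_{ij}\doteq N\epsilon_{jlr}D_lK_{ri}$. The second constraint in (9) says that the last expression is symmetric in $i,j$. Therefore

$$\partial_t\Gamma_{ij}\doteq N({\rm curl}\,k)_{ij}. \tag{16}$$

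*Equation for $b$.* Differentiate its definition, using (8) and (12). With $\mu_t$, $\mu_z$ and $Z_z$ denoting partial derivatives in $(t,z)$,

$$\partial_tb_j=Nc\,e_j\kappa+\Big[\frac{\mu_t}{\mu}+\frac{\mu_z}{\mu}(Z-\kappa y)+Z_z-\kappa N\Big]b_j-NK_{jl}b_l .$$

The bracket is tame. Using the second constraint once more,

$$\partial_tb_j\doteq Nc\,e_ik_{ij}. \tag{17}$$

Finally $\partial_tz\doteq0$ and $\partial_tf\doteq0$. Every solution therefore satisfies

$$\partial_tU=B^\alpha(t,U)\,\partial_\alpha U+\mathcal F(t,U), \tag{18}$$

with $B^\alpha$ and $\mathcal F$ tame. The background is a solution, so $\mathcal F(t,0)=0$.

The matrices $B^\alpha$ act only on $Y$. For a covector with frame components $\zeta_i$, their symbol is

$$(k,\Gamma,b)\mapsto N\,(-\zeta\times\Gamma+c\,\zeta\otimes b,\ \ \zeta\times k,\ \ c\,\zeta\cdot k),$$

where the products act on the first index. This map is symmetric, because $\zeta\times$ is antisymmetric and $\zeta\cdot$ is the adjoint of $\zeta\otimes$. No negative power of $c$ occurs in (18). We use (18) only to estimate solutions of the Einstein equations, so propagation of constraints is not an issue.

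## 4. The solutions for all future times

Assume in this section that

$$\inf_t m>0,\qquad\int_0^\infty\Big(\frac{\bar c^{\,2}}{m}+\frac m{\bar a}\Big)dt<\infty . \tag{19}$$

Up to a bounded factor, the first term of the integrand is the rate of change of a long-wavelength curvature perturbation in linear theory [16].

Let $\|\cdot\|_r$ be the Sobolev norm of order $r$ on $\mathbb T^3$, and let $\partial$ denote spatial coordinate derivatives. Take smooth data $(h,K,\rho)$ on the slice $\phi=0$ satisfying (9), and put

$$d=\|h-\delta\|_{s+1}+\|K-\bar H(0)\delta\|_{s+1}+\|\rho-\bar\rho(0)\|_{s+1}. \tag{20}$$

The integer $s$ is fixed below. Such data are plentiful: one may take any $h$ near $\delta$, set $K=\bar H(0)h$, and read off $\rho$ from (9). The initial frame is the matrix $h^{-1/2}$.

We use the local theorem in [6, Section 2]. It states that if $P_X>0$ and $P_X+2XP_{XX}>0$, then smooth constrained data on a slice spacelike for both light and sound have a unique smooth local development. Our assumptions ensure these conditions.

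The strategy is to let a high Sobolev norm grow at a rate independent of its order, and to recover the low derivatives by interpolation. This device is borrowed from work on big bang singularities [17].

*Choice of norm.* Write $\mathcal F=L(t)U+\mathcal F_2$, where $\mathcal F_2$ vanishes to second order at $U=0$. Let $A_0$ be the supremum of the operator norm of $L(t)$. Put $A=(A_0+1)/H_\Lambda$, and fix an integer $s\ge16(A+1)$. Define

$$E(t)=\|\xi\|_\infty+\bar a\|f\|_\infty+\bar a\|k\|_\infty+\bar a^{-A}\|U\|_s . \tag{21}$$

Then $E(0)\le Cd$ for small $d$. Suppose that the solution exists on $[0,T)$ with $E\le\varepsilon$, where $\varepsilon$ is a small constant. No constant below depends on $T$.

*Spatial derivatives.* Let $\psi$ be any of $z$, $\bar af$, $\bar ak$. Since $\inf m>0$, we have $\|\psi\|_\infty\le CE$. Also $\|\psi\|_s\le\bar a^{A+1}E$. Sobolev embedding and interpolation give

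$$\|\psi\|_{C^2}\le C\|\psi\|_4\le C\|\psi\|_0^{1-4/s}\|\psi\|_s^{4/s}\le CE\,\bar a^{1/4}. \tag{22}$$

The matrix $\hat e=\bar ae=\delta+\bar af$ is close to the identity. By the Koszul formula, $\bar a\Gamma$ is linear in $\partial\hat e$, with coefficients smooth in $\hat e$. Also $\bar ab=-\mu\hat e\,\partial z$. Hence

$$|\Gamma|+|b|\le CE\bar a^{-3/4},\qquad|\partial\Gamma|+|\partial b|\le CE\bar a^{-1/2}. \tag{23}$$

Each frame derivative carries a factor $\bar a^{-1}$, as does $B^\alpha$. Using (14), we conclude that

$$|R_{ij}|+|D_iD_jN|\le CE\bar a^{-3/2},\qquad\|U\|_\infty+\|\partial Y\|_\infty+\|\partial B\|_\infty\le CE . \tag{24}$$

*The high norm.* For $r\ge1$ and $|I|\le r$, the Moser inequalities [18] give

$$\|\mathcal F_2\|_r\le C_r\|U\|_\infty\|U\|_r,\qquad\|\partial B\|_{r-1}\le C_r\|U\|_r,$$

$$\|[\partial^I,B^\alpha]\partial_\alpha Y\|_0\le C_r\big(\|\partial B\|_\infty\|Y\|_r+\|\partial B\|_{r-1}\|\partial Y\|_\infty\big).$$

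Apply $\partial^I$ to (18), multiply by $\partial^IU$, and integrate by parts using the symmetry of $B^\alpha$. The matrix $L(t)$ commutes with $\partial^I$. With (24) we obtain

$$\frac d{dt}\|U\|_r^2\le2(A_0+C_rE)\|U\|_r^2\qquad\text{for every }r\ge1. \tag{25}$$

Choose $\varepsilon$ so that $C_s\varepsilon\le1$. Then $\bar a^{-A}\|U\|_s$ does not increase.

*The expansion and shear.* The trace-free part of (10) is

$$\partial_t\sigma=-N\theta\sigma+O(E\bar a^{-3/2}). \tag{26}$$

Its trace, combined with (9), is the Raychaudhuri equation. Subtracting the background gives

$$\partial_t\kappa=-N\big(2\bar H+\tfrac13\kappa\big)\kappa-N|\sigma|^2-\tfrac N2\big[\rho-\bar\rho+3(p-\bar p)\big]-\tfrac32(N-1)\bar n+D_iD_iN. \tag{27}$$

Since $\bar n|z|=|\xi|\bar a^{-3}$, equations (7) and (24) show that all terms after the first are $O(E\bar a^{-3/2})$. For small $\varepsilon$ the damping coefficients in (26) and (27) both exceed $\bar H$. Multiplying by $\bar a$ and integrating therefore gives

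$$\bar a\|k\|_\infty\le CE(0)+C\int_0^t\bar a^{-1/2}E\,dt' .$$

*The density and the frame.* By (8), $\partial_t\hat e_i=-[(N-1)\bar H\delta_{ij}+Nk_{ij}]\hat e_j$. This equation and (12), together with (7), give

$$|\partial_t\xi|+|\partial_t\hat e|\le C\Big(\frac{\bar c^{\,2}}m+\frac m{\bar a}\Big)E . \tag{28}$$

*Closing the estimate.* Adding these bounds,

$$E(t)\le CE(0)+C\int_0^t\Big(\frac{\bar c^{\,2}}m+\frac m{\bar a}+\bar a^{-1/2}\Big)E\,dt' .$$

The coefficient is integrable by (19), so Gronwall's inequality gives $E\le Cd$. For small $d$ this is at most $\varepsilon/2$.

Let $T$ be the largest time such that the solution exists on $[0,T)$ with $E\le\varepsilon$, and suppose that it is finite. By (25) all Sobolev norms stay bounded, and by (18) so do all time derivatives. The frame stays invertible, and the field stays in a compact subset of the domain. The solution thus extends smoothly to $t=T$. The local theorem continues it further with $E<\varepsilon$, a contradiction. Hence $T=\infty$. By (28), $\xi$ and $\hat e$ converge uniformly.

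*Completeness.* Consider a future-directed causal geodesic with affine parameter $\tau$. Let $\Pi$ and $\pi$ be its energy and momentum relative to the flow, so that $|\pi|\le\Pi$. Then

$$\frac{d\Pi}{d\tau}=-K(\pi,\pi)-\Pi\,\pi\cdot D\ln N,\qquad\frac{dt}{d\tau}=\frac\Pi N .$$

Since $K$ is positive definite, $d\ln\Pi/dt\le|DN|$, which is integrable by (23). So $\Pi$ is bounded, and $\tau\to\infty$ as $t\to\infty$. We have proved the following.

**Theorem 1.** *Let a regular background satisfy (19). There are $s$, $d_0>0$ and $C$ such that all smooth constrained data with $d\le d_0$ have a smooth, future causally geodesically complete development on $[0,\infty)\times\mathbb T^3$. Throughout it,*

$$|\bar a^{-2}h-\delta|+\bar a^3|\rho-\bar\rho|+\bar a|k|\le Cd . \tag{29}$$

*Moreover $\bar a^{-2}h$ and $\bar a^3(\rho-\bar\rho)$ converge uniformly to limits $h_\infty$ and $\xi_\infty$.*

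The constants depend only on the torus, $\Lambda$, $\bar\rho(0)$, $\delta_0$, and the bounds in (R1), (R2) and (19). They involve no lower bound on the sound speed.

## 5. The energy density, the pressure and the deceleration parameter

Suppose that the background is unifying and that $S(\infty)<\infty$. By (4), $m\to\bar M$. Hence (19) holds and Theorem 1 applies. For each solution it provides,

$$(\rho-\Lambda)a^3=\big[(\bar\rho-\Lambda)\bar a^3+\xi\big]\frac{a^3}{\bar a^3}\ \longrightarrow\ M(x):=(\bar M+\xi_\infty)\sqrt{\det h_\infty}. \tag{30}$$

The function $\bar c^{\,2}$ is integrable and has bounded derivative, so it tends to zero. Then (4), (6) and (7) give $c_s\to0$, $N\to1$ and $(p+\Lambda)a^3\to0$. It follows that $na^3=N(\rho+p)a^3\to M$, where $n=2\sqrt XP_X$.

The deceleration parameter of $a$, measured in proper time along the flow, is

$$Q=-1-\frac{3\,\partial_t\theta}{N\theta^2}.$$

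Here $\theta\to3H_\Lambda$, and $\partial_t\theta\to0$ by (27). This proves the first half of the criterion.

**Theorem 2.** *Let the background be regular and unifying, with $S(\infty)<\infty$. For all smooth constrained data with $d$ sufficiently small, uniformly in $x$ as $t\to\infty$,*

$$\rho=\Lambda+\frac{M(x)+o(1)}{a^3},\qquad p=-\Lambda+o(a^{-3}),\qquad XP_X^2\,a^6\to\tfrac14M(x)^2, \tag{31}$$

*and $w\to-1$, $Q\to-1$, $c_s\to0$. The function $M$ is continuous and positive, and $|M-\bar M|\le Cd$.*

The last limit in (31) is the scaling relation, with the field normalised as in Section 2. It holds separately on each flow line, and no smallness of $V_\phi/V$ has been assumed.

## 6. The sound speed and the failure of the $a^{-3}$ law

Suppose now that the background is unifying and that $S(\infty)=\infty$. We first consider flat Robertson–Walker solutions with $a(0)=1$ and $\xi(0)=\xi_0\ne0$. They are determined by (12) and $3H^2=\rho$, where $H=\theta/3$ and $\partial_t\ln a=NH$.

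The Friedmann equation gives $\kappa=(\rho-\bar\rho)/(H+\bar H)$. So (12) and (7) become

$$\dot\xi=g\xi^2-\lambda\xi,\qquad g=\frac{3\bar H\bar c^{\,2}}{2m}(1+O(\xi)),\qquad\lambda=\frac n{H+\bar H}. \tag{32}$$

Both $m$ and $(\bar\rho-\Lambda)\bar a^3$ are positive and tend to $\bar M$. We can therefore fix $\delta_2>0$ such that, while $|\xi|\le\delta_2$,

$$|z|\le\delta_1,\qquad g\asymp\dot S,\qquad(\rho-\Lambda)\bar a^3\asymp1,\qquad0<\lambda\le C\bar a^{-3}.$$

By uniqueness $\xi$ never vanishes. The function $\ell=\int_0^t\lambda\,dt'$ is nonnegative and bounded, and (32) integrates to

$$\frac1\xi=e^{\ell}\Big(\frac1{\xi_0}-\int_0^te^{-\ell}g\,dt'\Big). \tag{33}$$

To find the scale factor, compute

$$\frac d{dt}\ln\frac{\xi^2a^3}{\bar a^3}=2g\xi+3\bar H(N-1)-2\lambda+N\kappa .$$

By (7), the first two terms are $3\bar H\bar c^{\,2}z(1+O(z))$ and $-3\bar H\bar c^{\,2}z(1+O(z))$. Their leading parts cancel, so the right side is $O(g\xi^2+\bar a^{-3})$. Its integral is bounded, because (32) gives

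$$\int_0^tg\xi^2dt'=\xi-\xi_0+\int_0^t\lambda\xi\,dt'\le C .$$

Consequently, as long as $|\xi|\le\delta_2$,

$$(\rho-\Lambda)a^3\asymp\frac{a^3}{\bar a^3}\asymp\frac{\xi_0^2}{\xi^2}. \tag{34}$$

Let $0<\eta<\delta_2$. If $\xi_0=\eta$, the divergence of $S$ in (33) forces $\xi$ to reach $\delta_2$ in finite time. At that time $(\rho-\Lambda)a^3\asymp\eta^2$.

If $\xi_0=-\eta$, then (33) gives $|\xi|\le\eta$. The solution is thus global, with $\rho\to\Lambda$ and $1/|\xi|\asymp\eta^{-1}+S$. Hence

$$(\rho-\Lambda)a^3\asymp(1+\eta S)^2\to\infty . \tag{35}$$

To remove the symmetry, take this last solution as a new background, with $\eta$ small. We check the hypotheses of Theorem 1.

Its proper time has derivative $N\asymp1$ with respect to $t$, and $\dot z$ is bounded along it. So $\rho+p=\bar ny/N$ has bounded logarithmic derivative, which gives (R1). Its variable $y$ in (3) is the old one divided by a function of $t$ that is close to 1 and has bounded derivative. This gives (R2) with a smaller $\delta_0$.

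By (34), its function $m$ is comparable to $(1+\eta S)^2$. Since $S\le Ct$, the integral in (19) is at most a constant times

$$\int_0^\infty\frac{dS}{(1+\eta S)^2}+\int_0^\infty\frac{(1+t)^2}{\bar a}\,dt<\infty .$$

Theorem 1 therefore applies to the new background, and (29) carries (35) over to all sufficiently close data. This proves the second half of the criterion.

**Theorem 3.** *Let the background be regular and unifying, with $S(\infty)=\infty$. For every sufficiently small $\eta>0$:*

*(i) The flat Robertson–Walker solution with $\rho(0)=\bar\rho(0)-\eta$ is future complete, has $\rho\to\Lambda$, and obeys (35). The same holds, at every point, for all smooth constrained data in a neighbourhood of its data.*

*(ii) On the flat Robertson–Walker solution with $\rho(0)=\bar\rho(0)+\eta$, the comoving mass $(\rho-\Lambda)a^3$ falls to $O(\eta^2)$ in finite time.*

Theorems 2 and 3 together show that, for a regular unifying background, **(31) holds for all nearby solutions if and only if $\int^\infty c_s^2\,d\ln a<\infty$.**

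## 7. Explicit lagrangians and a consistency check

In each example the initial time may be any instant after the big bang. Conditions (R1) and (4) follow directly from the formulas given. For (R2) it suffices that

$$c^2=\Psi(\chi(t)y),\qquad\Psi(u)=u^j\Psi_0(u),\quad j\in\{0,1\}, \tag{36}$$

where $\Psi_0$ is smooth and positive on $[0,\infty)$, $\chi>0$, and both $\chi$ and $\dot\chi/\chi$ are bounded. This is seen by differentiating $\ln c^2$.

*The solution of Gangopadhyay and Mukherjee.* We do not use the reduced lagrangian (14) of [3], because varying $\phi$ in it gives $Ve^{-3q}\dot q=0$ rather than their equation (16). Their cosmology is, however, an exact solution of

$$P=\tfrac12X-v_0\sqrt X,\qquad v_0=\alpha\sqrt{2/3},\qquad v>v_0 .$$

Here $n=v-v_0$, $\rho=v^2/2$ and $c_s^2=n/(n+v_0)$. With $\Lambda=\alpha^2/3$ we have $p+\Lambda=n^2/2$. The choice $n=v_0\beta a^{-3}$ reproduces their formulas $a^3=e^{\alpha t}-\beta$ and $c_s^2=\beta e^{-\alpha t}$.

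Condition (36) holds with $\chi\propto a^{-3}$, and $S$ converges. Their conclusions (1) therefore hold on an open set of inhomogeneous solutions.

Scherrer's lagrangian $P=-\Lambda+F_2(X-X_0)^2$, with $F_2>0$ and $X>X_0>0$, is covered in the same way. There $n\propto a^{-3}$, and $c_s^2=(X-X_0)/(3X-X_0)$ is $n$ times a smooth positive function of $n$.

*A stable model with a potential.* On the solution of [3], $w$ vanishes only at one instant, and $c_s^2=1/2$ at that instant. Both defects can be removed within the class $P=-V(\phi)F(X)$, using the constant-pressure prescription of [4]. For $0<\nu\le1$, put $\omega=\sqrt{3\Lambda}/2$ and $u=(X-1)/\nu\in(0,1)$, and take

$$F=\sqrt X\,(1-u)^{\nu/2},\qquad V=\frac{\Lambda\coth^\nu\omega\phi}{\sqrt{1+\nu\,{\rm sech}^2\omega\phi}}\qquad(\phi>0). \tag{37}$$

Equations (2) give

$$n=(1+\nu)V\,G(u),\qquad G(u)=u(1-u)^{\nu/2-1},\qquad c_s^2=\frac{\nu u(1-u)}{(1+\nu u)(2-\nu u)}\le\frac\nu8 . \tag{38}$$

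Let $\sinh\omega\phi=\sqrt{1+\nu}\,\sinh\omega t$, with $t$ measured from the big bang. Then $u={\rm sech}^2\omega\phi$, so $p=-\Lambda$ and $\rho=\Lambda\coth^2\omega t$. With $a^3\propto\sinh^2\omega t$, the Friedmann and conservation equations hold. This is exactly $\Lambda$CDM, including a full matter era in which $w\to0$ and $Q\to1/2$ as $t\to0$.

The map $G$ is a diffeomorphism of $[0,1)$ onto $[0,\infty)$, and $c_s^2/G$ is smooth and positive. So (36) holds with $\chi=G(\bar u(t))$. Since $c_s^2=O(a^{-3})$, Theorem 2 applies.

*The Born–Infeld models.* The low sound speed models of [5, Section 4] have, after scaling the field, $P=-V_1(\phi)\sqrt{1-X}-V_2(\phi)$. Their $\Lambda$CDM trajectory has

$$\bar c^{\,2}=\frac{c_\infty^2}{1+(1-c_\infty^2)(\bar M/\Lambda)\,\bar a^{-3}},\qquad0<c_\infty<1 .$$

For these lagrangians $c_s^2=1/(1+n^2/V_1^2)$. Thus (36) holds with $\chi^2=\bar c^{\,-2}-1$. Now $S\sim c_\infty^2\ln\bar a$ diverges, and Theorem 3 applies for every $c_\infty>0$. On open sets of data arbitrarily near the trajectory, the late dark matter density behaves like $(\ln a)^2a^{-3}$.

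*A check.* The canonical field with a $\Lambda$CDM trajectory has the potential $\tfrac\Lambda2[1+\cosh^2(\sqrt3\phi/2)]$ [4,7]. Its squared mass at the minimum is $9H_\Lambda^2/4$, which is critical damping. The linearised late solutions are $\phi=(C_1+C_2t)e^{-3H_\Lambda t/2}$. For $C_2\ne0$ they give $\rho-\Lambda\propto t^2a^{-3}$ at leading order. This agrees with (35), since $S=\ln\bar a$ when $c_s=1$.

## 8. Discussion

The constructions in [1,3,4,5] exhibit dark matter and dark energy on homogeneous solutions, and the stability theorems [8–13] concern canonical fields or barotropic fluids. To our knowledge, neither a nonlinear stability theorem for general $\phi$-dependent unified $k$-essence nor a sharp criterion for the $a^{-3}$ law has been given before. For regular unifying backgrounds we have shown the following.

(a) The splitting $\rho\simeq\Lambda+Ma^{-3}$ is stable under the full Einstein equations exactly when $\int c_s^2\,dq$ converges.

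(b) In that case nearby solutions form no shocks or caustics and are future complete. They satisfy $w\to-1$, $Q\to-1$ and the asymptotic scaling relation at every point.

(c) Otherwise the comoving dark matter mass grows like $(\int c_s^2\,dq)^2$ on open sets of nearby data. A small sound speed alone does not prevent this.

(d) The cosmologies of [1,3] and the exactly $\Lambda$CDM model (37) are stable. The Born–Infeld models of [5, Section 4] are not.

These results concern small perturbations, with no baryons or radiation. The size allowed in Theorem 1 depends on the initial time, and the theorem does not describe collapsed haloes. The effect in (c) becomes large only when $\eta S$ is of order one. It therefore concerns the long-term behaviour of a model and does not by itself exclude it observationally.
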